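\documentclass{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divergence}{div}

\title{Regularity of generic mean curvature flow at obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how a generic level set of mean curvature flow with $C^2$ obstacles meets the obstacles, in every ambient dimension $d\ge2$ and at all positive times. At a contact point there are only two possibilities. Either the flow is a single $C^{1,1}$ sheet nearby, or its blow-up is a plane of multiplicity two and a hole of radius at least $ct^{1/3}$ opens. Such collisions cannot in general be removed by perturbing the data. They form a closed set of locally finite $(d-1)$-dimensional parabolic measure, and this dimension is attained. For $d\le4$, the interface is $C^{1,1}$ near the obstacles outside a closed null set of times.

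\medskip
\noindent\textbf{Mathematical Subject Classification (MSC2020)}: 53E10 (Primary); 35R35; 35B65; 35D40.
\end{abstract}

\maketitle

\section{Introduction and main results}

A hypersurface that moves by mean curvature and is kept out of a fixed region may be pressed against that region. Weak solutions of this obstacle problem exist for all times, but their constructions do not say what the hypersurface looks like where it touches. In this paper we answer this question for almost every level set of the viscosity solution. The optimal $C^{1,1}$ regularity holds at all contact points except for singularities of a single type, at which a double sheet ruptures on the obstacle.

Regularity at the contact set has been known in situations without singularities. Almeida, Chambolle and Novaga~\cite{ACN} and Mercier and Novaga~\cite{MN} obtained $C^{1,1}$ solutions for short times. Graphs were treated for all times in~\cite{MN} and by Rupflin and Schn\"urer~\cite{RS}. Spadaro~\cite{Spa} proved regularity results for the time-discrete flow and for the mean convex hull. Beyond singularities, viscosity solutions were constructed by Mercier~\cite{Mer} and Ishii, Kamata and Koike~\cite{IKK}, and Brakke-type solutions by Takasao~\cite{Tak} and Nik and Takasao~\cite{NT}. Building on~\cite{ES4,UL}, Laux and Takasao~\cite{LT} showed that almost every level set of the viscosity solution is a BV solution. Their formulation turns into the pointwise motion law if the interface is $C^{1,1}$, which they name as the expected regularity. Without obstacles, generic level sets are smooth almost everywhere~\cite{Bra,Ilm,ES4}. We know of no earlier result that describes a weak solution at all of its contact points after singularities have formed.

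Let $\Omega=\mathbb T^d$ and $\phi<\psi$. We consider the viscosity solution $u$ of
\begin{equation}\label{eq:ls}
\phi\le u\le\psi,\qquad
\partial_tu-|\nabla u|\divergence\frac{\nabla u}{|\nabla u|}\ \begin{cases}\ge0&\text{where }u<\psi,\\ \le0&\text{where }u>\phi,\end{cases}
\qquad u(\cdot,0)=g.
\end{equation}
For a level $\gamma$ we write $U_t=\{u(\cdot,t)>\gamma\}$ and $\Gamma_t=\{u(\cdot,t)=\gamma\}$, and $\Gamma=\{u=\gamma\}$ for the space-time track. The obstacles are $\Phi=\{\phi>\gamma\}$ and $\Psi=\{\psi<\gamma\}$. A \emph{contact point} is a point $(x_0,t_0)\in\Gamma$ with $t_0>0$ and $x_0\in\partial\Phi\cup\partial\Psi$.

At a contact point the flow lies on one side of the obstacle, so one expects its blow-up to be a plane. The difficulty is the multiplicity of this plane. Several sheets, joined by many small necks, might collapse onto the obstacle together. Moreover, unlike for the free flow of surfaces in $\R^3$ studied by Bamler and Kleiner~\cite{BK}, multiplicity one is false here: a sheet resting on the obstacle can be hit by a second one. Our main result says that nothing worse happens.

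\begin{theorem}[Structure of the contact set]\label{thm:main}
Let $d\ge2$ and let $g,\phi,\psi$ be well-prepared in the sense of Definition~\ref{def:data}. For almost every $\gamma$ that is a regular value of $\phi$ and $\psi$, every contact point $(x_0,t_0)$ is of one of the following two types, which are made precise in Definition~\ref{def:types}.
\begin{enumerate}[(i)]
\item A \emph{regular point}. In a space-time neighborhood, $\Gamma$ is the graph of one function which is $C^{1,1}$ in space, is Lipschitz in time, and solves the obstacle problem almost everywhere.
\item A \emph{collision}. The blow-up of the flow is the tangent plane of the obstacle with multiplicity exactly two before $t_0$, and is empty afterwards. Moreover, for some $c>0$,
\[
\Gamma_t\cap B_{c(t-t_0)^{1/3}}(x_0)=\emptyset\qquad\text{for }0<t-t_0<c.
\]
\end{enumerate}
\end{theorem}

By Sard's theorem, almost every $\gamma$ is a regular value if $\phi,\psi\in C^d$. Our second result bounds the set $\Sigma$ of collisions. For comparison, the track of a smooth flow has parabolic dimension $d+1$.

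\begin{theorem}[Size of the singular set on the obstacles]\label{thm:size}
For the levels of Theorem~\ref{thm:main} the following hold.
\begin{enumerate}[(i)]
\item $\Sigma$ is closed in $\Omega\times(0,\infty)$ and has locally finite $(d-1)$-dimensional parabolic Hausdorff measure.
\item If $d\le4$, then $\Gamma_t$ is a $C^{1,1}$ hypersurface near $\overline\Phi\cup\overline\Psi$ for all $t$ outside a closed null subset of $(0,\infty)$ of dimension at most $(d-1)/3$. If $d\ge5$, the time slices of $\Sigma$ satisfy $\Ha^{d-4}(\Sigma_t)=0$ for almost every $t$.
\item If the sets $U_t$ shrink in time, then all contact points on $\partial\Phi$ are regular, in every dimension.
\end{enumerate}
\end{theorem}

Second derivatives already jump for a string stretched over a disk, so $C^{1,1}$ cannot be improved. The multiplicity two and the dimension $d-1$ are also sharp.

\begin{proposition}[Collisions are stable]\label{prop:example}
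Let $\gamma$ be a level as in Theorem~\ref{thm:main}, with $\Phi\neq\emptyset$ and $\psi>\gamma$. Let $O$ be a smooth uniformly convex open set in a coordinate ball of $\Omega$ such that $\overline\Phi\subset O$, $g>\gamma$ outside $\overline O$, and $g=\gamma$, $\nabla g\ne0$ on $\partial O$. Then $\Sigma\neq\emptyset$. If $\Phi$ and $O$ are concentric balls, then $\Sigma\supset\partial\Phi\times\{t_*\}$ for some $t_*$.
\end{proposition}

The geometric hypotheses of the first assertion persist under small changes of $\gamma$ and small $C^2$ perturbations of the data.

For the proof we regard the Evans--Spruck approximations $u_\eps$ as smooth flows of graphs in dimension $d+1$, as in~\cite{ES1,Ilm}. Away from the obstacles they carry the positive Jacobi field $1/|\nabla u_\eps|_\eps$, where $|\cdot|_\eps=\sqrt{\eps^2+|\cdot|^2}$. For almost every level, this field is bounded in $L^1$. The central estimate is
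\begin{equation}\label{eq:key}
\iint_{\{\beta\ge\omega/2\}}\zeta\,|\nabla u_\eps|_\eps^{\theta}\,|A|^2
\le\frac{C_\omega}{\theta^2}\iint\Big(\zeta H^2+\beta^2\Big(\frac{|D\zeta|^2}{\zeta}+|\partial_t\zeta|\Big)\Big)
\end{equation}
for small $\theta>0$, where $\beta$ is the tilt against a fixed plane. It is a parabolic counterpart of the inequality of Schoen and Simon~\cite{SS} for stable minimal hypersurfaces, with the tilt truncated as by Bellettini~\cite{Bel}. The obstacle forces the flow to be flat to second order at every contact point. Hence, at scale $r$, the integral on the right is bounded by a power of $r$. We can then afford $\theta\sim1/|\log r|$, for which the weight on the left is harmless.

Estimate~\eqref{eq:key} allows us to cut out the necks. If there were three sheets, the second and the third would move freely. Following an idea of Bamler and Kleiner~\cite{BK}, we use that the logarithm of their distance is almost a supersolution, so that they cannot meet. In~\cite{BK} the necks are controlled by arguments specific to surfaces, which \eqref{eq:key} replaces.

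We make no claim about the exceptional levels or about singularities away from the obstacles. We also do not decide whether the two sheets are separate graphs before a collision, or whether $d\le4$ is necessary in Theorem~\ref{thm:size}(ii).

\section{Main definitions and notation}

\begin{definition}[Well-prepared data]\label{def:data}
The functions $\phi,\psi\in C^2(\Omega)$ and $g\in C^\infty(\Omega)$ are \emph{well-prepared} if $\phi<\psi$, $\phi\le g\le\psi$, and
\[
\sup_{0<\eps<1}\int_\Omega\Big|\divergence\frac{\nabla g}{|\nabla g|_\eps}\Big|\,dx<\infty .
\]
\end{definition}

The last condition is the hypothesis of the $L^1$-estimate in~\cite{ES4,LT}. Every Morse function satisfies it, since $|D^2g|/|\nabla g|$ is then integrable. For the definition and uniqueness of viscosity solutions of~\eqref{eq:ls} we refer to~\cite{Mer,LT}.

Replacing $u$ by $-u$ exchanges the obstacles, so we only discuss contact points on $\partial\Phi$. Given such a point, we move it to the origin of space-time. We write $x=(x',z)$, where the $z$-axis points along the outer normal $e$ of $\Phi$. Locally $\Phi=\{z<z_\Phi(x')\}$.

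\begin{definition}[Regular points and collisions]\label{def:types}
The origin is a \emph{regular point} if, in a space-time neighborhood, $\Gamma$ is a graph $z=\bar z(x',t)$ with $u>\gamma$ below it and $u<\gamma$ above it, the derivatives $D^2\bar z$ and $\partial_t\bar z$ are bounded, and
\begin{equation}\label{eq:graph}
\min\Big\{\bar z-z_\Phi,\ \partial_t\bar z-\sqrt{1+|D\bar z|^2}\,\divergence\frac{D\bar z}{\sqrt{1+|D\bar z|^2}}\Big\}=0\quad\text{a.e.}
\end{equation}
It is a \emph{collision} if, for some $c,C>0$,
\begin{enumerate}[(a)]
\item $|z|\le C(|x'|^2+|t|)$ on $\{u\le\gamma\}$ near the origin;
\item the parabolic blow-ups of the measure $(\Ha^{d-1}\llcorner\Gamma_t)\,dt$ converge weakly to $2(\Ha^{d-1}\llcorner\{z=0\})\,\mathbf 1_{\{t<0\}}\,dt$;
\item $u(x,t)>\gamma$ for $0<t<c$ and $|x|<ct^{1/3}$.
\end{enumerate}
\end{definition}

We use the approximation of~\cite{LT}, with a separate penalty parameter $\kappa=\kappa(\eps)\le\eps$ to be chosen below:
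\begin{equation}\label{eq:approx}
\frac{\partial_tu_\eps}{|\nabla u_\eps|_\eps}=f-H,\qquad
H=-\divergence\frac{\nabla u_\eps}{|\nabla u_\eps|_\eps},\qquad
f=\frac4\kappa\big((\phi-u_\eps)_+^3-(u_\eps-\psi)_+^3\big),
\end{equation}
with $u_\eps(\cdot,0)=g$. Consider the $d$-dimensional hypersurfaces
\[
N_t=N_t^{\eps,\gamma}=\{(x,y)\in\Omega\times(-1,1):u_\eps(x,t)=\gamma+\eps y\},\qquad
\nu=\frac{(-\nabla u_\eps,\eps)}{|\nabla u_\eps|_\eps}.
\]
Let $\mu_t$ be their area measure and $A=\nabla\nu$ their second fundamental form. They have mean curvature $H$ and normal velocity $V=f-H$. For functions on $N_t$, the operators $\nabla$ and $\Delta$ are intrinsic, and $\square=\partial_t-\Delta$ with the time derivative taken along the normal motion. Euclidean derivatives are denoted by $D$, except for $u,u_\eps$ and the data. For the restriction of an ambient function $b$ we have $\square b=\partial_tb-\operatorname{tr}_{TN}D^2b+f\,\nu\cdot Db$. If $b$ has compact support, then
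\begin{equation}\label{eq:mass}
\frac d{dt}\int b\,d\mu_t=\int\square b+(fH-H^2)b\,d\mu_t .
\end{equation}
For a center $Y=(p_1,t_1)\in\R^{d+1}\times\R$ and $\tau=t_1-t>0$, Huisken's formula~\cite{Hui90} reads
\begin{equation}\label{eq:mono}
\frac d{dt}\int b\rho_Y\,d\mu_t=\int\rho_Y\Big(\square b+\frac{f^2}4b-S_Y^2b\Big)d\mu_t,
\end{equation}
where
\[
\rho_Y=(4\pi\tau)^{-d/2}\exp\Big(-\frac{|p-p_1|^2}{4\tau}\Big),\qquad S_Y=H-\frac{(p-p_1)\cdot\nu}{2\tau}-\frac f2 .
\]
We omit the subscript $Y$ when the center is the origin.

Finally, let $L$ be a uniform upper bound for $|\nabla u_\eps|_\eps$ and put $\ell=\log(L/|\nabla u_\eps|_\eps)\ge0$. On open sets where $f=0$ the flow is smooth, and
\begin{equation}\label{eq:evol}
\partial_t\nu=\nabla H,\qquad\Delta\nu=\nabla H-|A|^2\nu,\qquad\square\ell=|A|^2+|\nabla\ell|^2 .
\end{equation}
The last identity holds because $\exp\ell$ is a constant multiple of the last component of $\nu$. We write $P_r=B_r\times(-r^2,r^2)$, with $B_r$ a ball in $\R^d$ or $\R^{d+1}$ according to context.

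\section{Estimates, weak convergences}

\subsection{Estimates for the approximation and choice of the level}
We first take the penalty so stiff that the force acts only where $N_t$ is almost parallel to the obstacle.

\begin{lemma}\label{lem:approx}
One can choose $\kappa(\eps)$ such that, with $C$ depending only on the data:
\begin{enumerate}[(i)]
\item $|\nabla u_\eps|+|\partial_tu_\eps|\le C$, and $u_\eps\to u$ locally uniformly.
\item On $\{u_\eps\le\phi\}$ we have $\phi-u_\eps\le\eps$, $|\nabla u_\eps-\nabla\phi|\le\eps$ and $0\le f\le C/|\nabla\phi|_\eps$. The symmetric statements hold on $\{u_\eps\ge\psi\}$.
\item $\sup_t\int_\Omega|H|\,dx\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Argument for (i).} This statement and the bound $\sup_t\int|V|\,dx\le C$ are proved for $\kappa=\eps$ in \cite[Theorems 1.1 and 3.1, Proposition 3.3]{LT}. They hold for all $\kappa\le\eps$ for the same reasons. The Lipschitz bounds follow by comparison with translates of $u_\eps$. The convergence uses only the sign of $f$ and that the violation of the constraint tends to zero. The function $V$ solves a linear parabolic equation in divergence form with the additional term $(\partial_uf)|\nabla u_\eps|_\eps V$. Since $\partial_uf\le0$, its $L^1$-norm does not increase.

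\emph{Argument for (ii).} At a positive maximum of $\phi-u_\eps$ over $\Omega\times[0,T]$, equation~\eqref{eq:approx} gives $|\nabla u_\eps|_\eps f\le C$. With the symmetric bound, we get everywhere
\[
|f|+|H|\le C/\eps,\qquad \phi-u_\eps\le s:=(C\kappa/\eps)^{1/3}.
\]
By \cite[Theorem 13.1]{GT}, $\nabla u_\eps(\cdot,t)$ has a H\"older modulus that depends on $\eps$ but not on $\kappa$ or $t$. Since $u_\eps-\phi\ge-s$, it follows that $\nabla(u_\eps-\phi)\to0$ uniformly on $\{u_\eps\le\phi\}$ as $\kappa\to0$. This gives the first two bounds.

Suppose $f(x_0,t_0)>0$, and maximize $\phi-u_\eps-|x-x_0|^2$ over $t\le t_0$. At a maximum point $(x_1,t_1)$ we have $t_1>0$, $|x_1-x_0|^2\le s$, $f\ge f(x_0,t_0)$ and $|\nabla u_\eps|_\eps f\le C$. Also $|\nabla u_\eps(x_1,t_1)-\nabla\phi(x_0)|\le C\sqrt s\le\eps/2$ for small $\kappa$. The third bound follows.

\emph{Argument for (iii).} The function $b=(\phi+\psi-2u_\eps)/(\psi-\phi)$ is uniformly bounded and Lipschitz, and $|f|\le fb$. Hence $\int|f|\le\int Vb+\int Hb\le C+\int|Db|\le C$, and $H=f-V$.
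\end{proof}

The next proposition contains all that we use of the genericity of $\gamma$.

\begin{proposition}\label{prop:good}
For almost every $\gamma$ and every $T>0$ there are $C<\infty$ and $\eps_i\to0$ such that the flows $N^i_t=N_t^{\eps_i,\gamma}$, $0<t<T$, have the following properties.
\begin{enumerate}[(G1)]
\item For almost every $t$, $\mu^i_t\rightharpoonup\mu^\infty_t:=(\Ha^{d-1}\llcorner\Gamma_t)\otimes dy$.
\item $\int_0^T\int\exp(\ell)\,d\mu^i_t\,dt\le C$.
\item For each $s=2^{-k}\in[\eps_i,1]$ there is a vector field $\xi=\xi_{i,s}(x,t)$ with $|D\xi|\le C/s$ and $\int_0^T\int|\nu-\xi|^2\,d\mu^i_t\,dt\le Cs^{1/2}$.
\item No point of $\Gamma$ with $t>0$ is a local extremum of $u$ in space-time. The tracks of $N^i$ converge as sets to $\Gamma\times(-1,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to consider $T\in\mathbb N$. The area element of $N_t$ is $\eps^{-1}|\nabla u_\eps|_\eps\,dx$, so for $b=b(x)\ge0$,
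\begin{equation}\label{eq:coarea}
\int_\R\int b\,d\mu_t^{\eps,\gamma}\,d\gamma=2\int_\Omega b\,|\nabla u_\eps|_\eps\,dx .
\end{equation}
Let $n=-\nabla u_\eps/|\nabla u_\eps|_\eps$, let $j_s$ be a radial mollifier of width $s$, and put $\xi=j_s*n$, identified with $(\xi,0)$. Then $|\nu-\xi|^2\le2(1-n\cdot\xi)$. Since $\divergence n=H$, Lemma~\ref{lem:approx} gives
\begin{equation}\label{eq:calib}
\int_\Omega(1-n\cdot\xi)|\nabla u_\eps|_\eps\,dx=\int_\Omega\frac{\eps^2}{|\nabla u_\eps|_\eps}+H(u_\eps-j_s*u_\eps)\,dx\le\eps+Cs .
\end{equation}
In particular $\int|\nabla u_\eps|_\eps\le\int|\nabla(j_s*u_\eps)|+\eps+Cs$. Hence $\limsup_{\eps\to0}\int|\nabla u_\eps|_\eps\le\int|\nabla u|$ at every time.

By the coarea formulas, for almost every $(\gamma,t)$ the set $\Gamma_t$ is Lebesgue null and $\Ha^{d-1}\llcorner\Gamma_t$ is the perimeter measure of $U_t$. The sets $\{u_\eps>\gamma+\eps y\}$ then converge to $U_t\times(-1,1)$ in $L^1$, so $\liminf\mu_t^{\eps,\gamma}\ge\mu^\infty_t$ on open sets. By \eqref{eq:coarea} and the upper bound just proved, the total masses converge in $L^1(d\gamma\,dt)$. They therefore converge almost everywhere along a sequence, and (G1) follows.

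By \eqref{eq:coarea} and \eqref{eq:calib}, the functions
\[
\gamma\mapsto\int_0^T\!\!\int\Big(\exp(\ell)+\sum_{s=2^{-k}\in[\eps,1]}s^{-1/2}|\nu-j_s*n|^2\Big)d\mu^{\eps,\gamma}_t\,dt
\]
are bounded in $L^1(\R)$. Fatou's lemma gives (G2) and (G3) along a subsequence depending on $\gamma$.

A function on a second countable space has only countably many local extremal values. If $\gamma$ is not one of them, $u-\gamma$ takes both signs near every point of $\Gamma$. Now (G4) follows from uniform convergence and the intermediate value theorem.
\end{proof}

\subsection{Flatness at contact points}\label{sec:flat}
Fix a level $\gamma$ as in Proposition~\ref{prop:good} that is a regular value of $\phi$ and $\psi$. Fix a contact point $(x_0,t_0)$ on $\partial\Phi$ and take $T>t_0+1$. We move the point to the origin and write points of $\R^{d+1}$ as $p=(q,z)$ with $q=(x',y)\in\R^d$. We usually omit the index $i$. Statements about $N_t$ are meant for $i$ large, depending on the scales under consideration. Constants depend neither on $i$ nor on these scales.

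Choose $R<1/10$ with $16R^2<t_0$ such that $\psi>\gamma$ and $\partial_z\phi<0$ on $\overline B_{4R}$. Then $0\le f\le C$ on $N_t\cap B_{4R}$. Formula \eqref{eq:mono} with a cut-off function and the mass bound contained in (G2) give the first of the bounds
\begin{equation}\label{eq:ratio}
\mu_t(B_r(p))\le Cr^d\quad(B_r(p)\subset B_{3R},\ |t|\le9R^2),\qquad\iint_{P_r}H^2\,d\mu_t\,dt\le Cr^d\quad(r\le2R).
\end{equation}
The second follows from the first and \eqref{eq:mass}.

Fix $\chi\in C_c^\infty(B_{2R};[0,1])$ with $\chi=1$ on $B_R$. For $Y\in P_{R/2}$, formula \eqref{eq:mono} yields
\begin{equation}\label{eq:almost}
\frac d{dt}\int\chi\rho_Y\,d\mu_t=-\int\chi\rho_YS_Y^2\,d\mu_t+O(1).
\end{equation}
Hence $\Theta(\tau):=\int\chi\rho\,d\mu^\infty_{-\tau}$ has an essential limit $\Theta_0$ as $\tau\to0$. Applying \eqref{eq:almost} at points of $N^i$ that converge to the origin gives $\Theta_0\ge1$. Moreover, for almost every small $\tau$,
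\begin{equation}\label{eq:drop}
\mathcal D(\tau):=\sup_{0<\tau'<\tau}\ \limsup_{i\to\infty}\int_{-\tau}^{-\tau'}\!\!\int\chi\rho S^2\,d\mu_t\,dt\le\Theta(\tau)-\Theta_0+C\tau .
\end{equation}
In particular $\mathcal D(\tau)\to0$ as $\tau\to0$.

\begin{lemma}\label{lem:quad}
There is $M$ such that $0\le\gamma-\phi(x)\le M(|x|^2+|t|)$ on $\Gamma\cap(\overline B_{2R}\times[-R^2,0])$. More precisely, there are $\delta_*,C>0$ such that one can take $M=C/\tau_*$ whenever $\tau_*\le R^2/16$ and $\mathcal D(\tau_*)\le\delta_*$. The same holds, with the same $\delta_*$ and $C$, if any contact point in $P_{R/4}$ is taken as the center.
\end{lemma}

\begin{proof}
Let $M_r$ be the least number $\ge1$ such that $\gamma-\phi\le M_r(r^2+|x|^2+|t|)$ on the set in question. It is finite and non-increasing in $r$. Let $4r^2\le\tau_*$ and put
\[
h=\gamma-\phi+2\eps_i,\qquad W=1+|p|^2/r^2 .
\]
By Lemma~\ref{lem:approx} and (G4), we have $0\le h\le4M_rr^2W$ on $N_t\cap B_{2R}$ for $-2r^2\le t\le0$.

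Since $|\square(\chi W^2)|\le CW^2/r^2$, formula \eqref{eq:mono} gives $\int_{-2r^2}^0\int\chi W^2\rho S^2\le C$. Now apply \eqref{eq:mono} to $\chi h$ on $[-2r^2,-\tau']$. We have $|\square(\chi h)|\le C$ and $h\le C|p|+2\eps_i$. By the Cauchy--Schwarz inequality,
\[
\int\chi h\rho\,d\mu_{-2r^2}\le C(\sqrt{\tau'}+\eps_i)+Cr^2+CM_rr^2\Big(\int_{-2r^2}^{-\tau'}\!\!\int\chi\rho S^2\Big)^{1/2}.
\]
Letting $i\to\infty$ and then $\tau'\to0$, we get
\[
\limsup_{i\to\infty}\int\chi h\rho\,d\mu_{-2r^2}\le Cr^2(1+\delta_*^{1/2}M_r).
\]

Let $(x_1,t_1)\in\Gamma$ with $t_1\le0$ and $|x_1|^2+|t_1|\le r^2$, and put $Y=((x_1,0),t_1)$. Applying \eqref{eq:mono} to $\chi h$ at points of $N^i$ that converge to $Y$ gives
\[
\gamma-\phi(x_1)\le\limsup_{i\to\infty}\int\chi h\rho_Y\,d\mu_{-2r^2}+Cr^2 .
\]
At time $-2r^2$ we have $\rho_Y^2/\rho\le Cr^{-d}\exp(-|p|^2/16r^2)$, so $\int\chi h\rho_Y^2/\rho\le CM_rr^2$. Using the Cauchy--Schwarz inequality again and taking $\delta_*$ small, we find
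\[
\gamma-\phi(x_1)\le Cr^2+Cr^2\big(M_r+\delta_*^{1/2}M_r^2\big)^{1/2}\le r^2\big(C+\tfrac12M_r\big).
\]
We use this for all radii between $r$ and $\sqrt{\tau_*}/2$, and the bound $\gamma-\phi\le C$ at more distant points. The result is $M_r\le C/\tau_*+M_r/2$. Now let $r\to0$. The proof at other centers is identical.
\end{proof}

Since $\gamma-\phi=|\nabla\phi(0)|z+O(|x|^2)$, we can enlarge $M$ and choose $R_1\le\min\{R/4,1/(4M)\}$ such that
\begin{equation}\label{eq:cusp}
|z|\le M(|x'|^2+|t|)\le R_1/2\qquad\text{on }\Gamma\cap\{|x'|\le R_1,\ |z|\le R_1,\ -R_1^2\le t\le0\}.
\end{equation}
We call $\{|x'|\le R_1,|z|\le R_1\}$ the \emph{box} and its faces $z=\pm R_1$ the \emph{lids}. On each lid, $u-\gamma$ has a constant non-zero sign for $t$ near $0$, and on the bottom lid it is positive. Let $Z_r=\{|q|<r,|z|<R_1\}$. Functions of $q$ will always be integrated over the part of $N_t$ in $\{|z|<R_1\}$. Put
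\[
\alpha=\nu\cdot e,\qquad\beta=\sqrt{1-\alpha^2}=|\nabla z| .
\]
For $r\le R_1/2$ we have
\begin{equation}\label{eq:tilt}
|z|\le Cr^2\ \text{ on }N_t\cap Z_{2r}\ \text{ for }-4r^2\le t\le0,\qquad\int_{-r^2}^0\int_{Z_r}\beta^2\,d\mu_t\,dt\le Cr^{d+4}.
\end{equation}
The first bound follows from \eqref{eq:cusp}. For the second, let $\eta(q,t)$ be a cut-off function at scale $r$. Since $\square z=f\alpha$, we have $\square(z^2\eta^2)\le-\eta^2\beta^2+C(|z|+z^2/r^2)$, and \eqref{eq:mass} applies.

Next we show that the density is an integer and is approached at a polynomial rate. Let $a=1/(4d+28)$ and $r_\tau=\tau^{1/2-a}$. Fix $\eta\in C_c^\infty(B_1;[0,1])$ with $\eta=1$ on $B_{1/2}$, and set
\[
\zeta_0(q,-\tau)=(4\pi\tau)^{-d/2}\exp(-|q|^2/4\tau)\,\eta^2(q/r_\tau).
\]
For small $\tau=-t$, with dimensional constants,
\begin{equation}\label{eq:zeta}
\Big|\int\zeta_0\,dq-1\Big|+\int|(\partial_t+\Delta_q)\zeta_0|\,dq\le C_d\tau,\qquad\int\frac{|D\zeta_0|^2}{\zeta_0}\,dq\le\frac{C_d}\tau .
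\end{equation}
For $E\subset\R^d\times\R$ put $|E|_\tau=\tau^{-1}\int_{-2\tau}^{-\tau}\int\mathbf 1_E\,\zeta_0\,dq\,dt$. Let $\mathcal N(q,t)$ be the number of points of $N_t\cap\{|z|<R_1\}$ over $q$.

\begin{proposition}\label{prop:rate}
The density $\Theta_0$ is an integer $m\ge1$. In $\{t<0\}$, the parabolic blow-ups of $\mu^\infty_t\,dt$ converge to $m(\Ha^d\llcorner\{z=0\})\,dt$. For small $\tau$ we have $|\{\mathcal N\ne m\}|_\tau\le C\tau^{a}$ and
\begin{equation}\label{eq:small}
\int_{-2\tau}^{-\tau}\!\int\zeta_0H^2+\beta^2\Big(\frac{|D\zeta_0|^2}{\zeta_0}+|\partial_t\zeta_0|+\frac{\zeta_0}\tau\Big)d\mu_t\,dt\le C\tau^{1/4}.
\end{equation}
\end{proposition}

\begin{proof}
Let $r=r_{2\tau}$ and $\lambda=r^2/\tau$. The choice of $a$ gives $\lambda^{d/2+3}r\le C\tau^{1/4}$. For $X\in C^1_c(B_{4r};\R^d)$, the area formula gives $\int\mathcal N\divergence X\,dq=\int|\alpha|\divergence X\,d\mu_t$. We compare this with the first variation of $N_t$ along $(X(q),0)$. Since $1-|\alpha|\le\beta^2$,
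\[
\Big|\int\mathcal N\divergence X\,dq\Big|\le Cr^dE(t)\big(\|DX\|_\infty+r^{-1}\|X\|_\infty\big),\qquad
E(t):=r^{-d}\int_{Z_{4r}}\beta^2+r|H|\beta\,d\mu_t .
\]
By \eqref{eq:ratio} and \eqref{eq:tilt}, the mean of $E$ over $[-2\tau,-\tau]$ is at most $C\lambda r$. Call a time in this interval \emph{good} if $E(t)\le\lambda^2r$. The other times make up a fraction at most $C/\lambda\le C\tau^{2a}$. At a good time, Lemma~\ref{lem:const} applied at scale $r$ provides an integer $m_i(t)$ with
\begin{equation}\label{eq:integer}
\int_{\{\mathcal N\ne m_i(t)\}}\zeta_0\,dq+\Big|\int\zeta_0\,(\mathcal N-m_i(t))\,dq\Big|\le C\lambda^{d/2+1}E(t)\le C\tau^{1/4}.
\end{equation}
Gaussian tails are negligible by \eqref{eq:ratio}. Also $z^2/\tau\le C\tau^{1-4a}$ on $N_t\cap Z_r$, and $\int\zeta_0\beta^2\,d\mu_t\le C\lambda^{d/2}E(t)$. Therefore
\[
\Big|\int\chi\rho\,d\mu_t-m_i(t)\Big|\le C\tau^{1/4}\qquad\text{at good times.}
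\]
By \eqref{eq:almost} and (G1), the integral on the left is arbitrarily close to $\Theta_0$, uniformly on $[-2\tau,-\tau]$, if $\tau$ is small and $i$ is large. So $\Theta_0$ is an integer $m$, and $m_i(t)=m$ for small $\tau$. The bound for $|\{\mathcal N\ne m\}|_\tau$ follows.

Estimate \eqref{eq:integer} remains true with $\zeta_0$ replaced by $\tau^{-d/2}b(q/\sqrt\tau)$, for any fixed $0\le b\in C^2_c(\R^d)$. Together with \eqref{eq:ratio} and \eqref{eq:tilt}, this proves the convergence of the blow-ups.

Using \eqref{eq:almost} once more, we get $\Theta(\tau')\le m+C\tau^{1/4}$ for almost every $\tau'<\tau$. Hence $\mathcal D(\tau)\le C\tau^{1/4}$ for all small $\tau$. On $N_t$, for $t\in[-2\tau,-\tau]$, we have $\zeta_0\le2\chi\rho$ and
\[
H^2\le C\big(S^2+1+\tau^{-2}z^2+\tau^{-2}|q|^2\beta^2\big).
\]
The first three terms contribute at most $C\tau^{1/4}+C\lambda^2\tau$ to \eqref{eq:small}. All coefficients of $\beta^2$ are bounded by $C\lambda\tau^{-d/2-1}$. By \eqref{eq:tilt}, these terms contribute at most $C\lambda^{d/2+2}r^2\le C\tau^{1/4}$.
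\end{proof}

\subsection{The curvature estimate}
We now prove \eqref{eq:key}. For $\theta>0$ put $v=\exp(-\theta\ell)\in(0,1]$.

\begin{theorem}\label{thm:schoen}
For $0<\omega\le1/d$ there are $\theta_\omega,C_\omega>0$, depending only on $d$ and $\omega$, with the following property. Let $\zeta(q,t)$ be the square of a smooth function, with compact support on the flow. Suppose that $f=0$ near $\operatorname{spt}\zeta\cap\{\beta\ge\omega/4\}$. Then for $0<\theta\le\theta_\omega$,
\[
\iint_{\{\beta\ge\omega/2\}}\zeta v|A|^2\,d\mu_t\,dt\le\frac{C_\omega}{\theta^2}\mathcal E,\qquad
\mathcal E:=\iint\zeta H^2+\beta^2\Big(\frac{|D\zeta|^2}\zeta+|\partial_t\zeta|\Big)d\mu_t\,dt .
\]
\end{theorem}

\begin{proof}
Regard $k=(\beta-\omega/4)_+$ as a function of $\alpha$, and let $P=-kk'=k\alpha/\beta$. Then $P$ is Lipschitz and
\[
P'=-k'^2+k/\beta^3,\qquad|P|\le Ck,\qquad|\nabla P|\le C(|\nabla k|+k|A|).
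\]
Write $\langle b\rangle=\iint\zeta vb\,d\mu_t\,dt$ and
\[
I=\big\langle k|A|^2+k^2|\nabla\ell|^2+|\nabla k|^2\big\rangle .
\]
Call a quantity \emph{negligible} if its modulus is at most $C\theta I+C\theta^{-1}(\sqrt{I\mathcal E}+\mathcal E)$. It suffices to show that $I$ is negligible. Indeed, then $I\le C\theta^{-2}\mathcal E$ for small $\theta$, and $k\ge\omega/4$ where $\beta\ge\omega/2$.

Integrating by parts and using $\Delta z=-H\alpha$, $\nabla v=-\theta v\nabla\ell$ and $k\le\beta$, we get
\begin{equation}\label{eq:s1}
\big|\langle P\,\nabla H\cdot\nabla z\rangle\big|=\Big|\iint H\big(\nabla(\zeta vP)\cdot\nabla z-\zeta vPH\alpha\big)\Big|\le C(\sqrt{I\mathcal E}+\mathcal E).
\end{equation}
Multiply $\Delta\alpha=\nabla H\cdot\nabla z-|A|^2\alpha$ by $\zeta vP$ and integrate. Since $P\nabla\alpha=-k\nabla k$, this gives
\begin{equation}\label{eq:s2}
\Big\langle\frac k\beta\Big(\alpha^2|A|^2-\frac{|\nabla\alpha|^2}{\beta^2}\Big)+|\nabla k|^2\Big\rangle
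=\langle P\,\nabla H\cdot\nabla z\rangle-\iint k\nabla k\cdot\nabla(\zeta v).
\end{equation}
The right-hand side is negligible.

Next, integrate $\frac d{dt}\int\zeta vk^2\,d\mu_t$ over all times. By \eqref{eq:evol} we have $\partial_tk^2=-2P\,\nabla H\cdot\nabla z$, so
\[
\theta\langle k^2\partial_t\ell\rangle=-2\langle P\,\nabla H\cdot\nabla z\rangle+\iint vk^2\big(\partial_t\zeta-H\nu\cdot D\zeta-H^2\zeta\big).
\]
By \eqref{eq:s1}, $\langle k^2\partial_t\ell\rangle$ is negligible. Insert $\partial_t\ell=\Delta\ell+|\nabla\ell|^2+|A|^2$ and integrate the Laplacian by parts. The terms in which the derivative falls on $\zeta v$ are negligible. Hence so is
\begin{equation}\label{eq:s3}
\big\langle k^2|A|^2+k^2|\nabla\ell|^2-2k\nabla k\cdot\nabla\ell\big\rangle .
\end{equation}

Add $\lambda=1+\frac1{4d}$ times the left-hand side of \eqref{eq:s2} to \eqref{eq:s3}. The gradient terms satisfy
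\[
k^2|\nabla\ell|^2-2k\nabla k\cdot\nabla\ell+\lambda|\nabla k|^2\ge c\,(k^2|\nabla\ell|^2+|\nabla k|^2).
\]
The square of each principal curvature is at most $(1-\frac1d)|A|^2+|H||A|$. Since $\nabla\alpha=A\nabla z$, the same bound holds for $|\nabla\alpha|^2/\beta^2$. Where $k>0$ we also have $k\beta+\alpha^2\ge1-\omega/4\ge1-\frac1{4d}$. The curvature terms therefore satisfy
\[
\frac k\beta\Big((k\beta+\lambda\alpha^2)|A|^2-\lambda\frac{|\nabla\alpha|^2}{\beta^2}\Big)\ge\frac k{2d}|A|^2-Ck|H||A| .
\]
As $\langle k|H||A|\rangle\le\sqrt{I\mathcal E}$, we conclude that $I$ is negligible.
\end{proof}

\section{Regularity theorem}

We keep the setting of Section~\ref{sec:flat}. For almost every $(q,t)$, the vertical segment over $q$ crosses $N_t$ transversally. Number the crossing points from below. Since $\nu$ is the outer normal of $\{u_\eps>\gamma+\eps y\}$, and this set contains the bottom lid, we have $\alpha>0$ at the odd points and $\alpha<0$ at the even ones. By Proposition~\ref{prop:rate},
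\begin{equation}\label{eq:parity}
\text{on the top lid, $u>\gamma$ if $m$ is even and $u<\gamma$ if $m$ is odd.}
\end{equation}

To bound $m$ we will combine all sheets over a point $q$ into one bounded function, without any bound on their number. The following class of approximate subsolutions is designed for this. Fix $\omega\in(0,\frac1{4d})$ and write $\mathcal L=\partial_t-\Delta_q$. For a function $B(q,t)\ge0$, a number $\vartheta>0$ and an error term $F\ge0$, we write $B\in\Sub(\vartheta;F)$ if there are a $C^1$ vector field $X$ and a function $G\ge0$ with
\begin{equation}\label{eq:class}
\mathcal LB\le\divergence X-G+F,\qquad|DB|^2\le\vartheta BG,\qquad|X|^2\le\omega^2\vartheta BG .
\end{equation}
The class grows with $\vartheta$ and $F$, and it contains the non-negative constants. Let $Q(s)=s/(1+s)$.

\begin{lemma}\label{lem:calc}
Let $\vartheta\le1/8$ and let $B_j\in\Sub(\vartheta;F_j)$ be finitely many functions. Then
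\[
\sum B_j\in\Sub\Big(\vartheta;\sum F_j\Big),\qquad B_1B_2\in\Sub(4\vartheta;B_2F_1+B_1F_2),\qquad Q(B_1)\in\Sub(2\vartheta;Q'(B_1)F_1).
\]
\end{lemma}

\begin{proof}
For the sum, add the $X_j$ and the $G_j$ and use the Cauchy--Schwarz inequality. For the product take $X=B_2X_1+B_1X_2$ and $G=\frac12(B_2G_1+B_1G_2)$. The additional terms in $\mathcal L(B_1B_2)$ are
\[
-2DB_1\cdot DB_2-X_1\cdot DB_2-X_2\cdot DB_1\le4\vartheta\sqrt{B_1G_1B_2G_2}\le G .
\]
For the composition take $X=Q'X_1$ and $G=\frac12Q'G_1$. Since $s|Q''(s)|\le2Q'(s)$, the additional terms are $|Q''|(|DB_1|^2+X_1\cdot DB_1)\le4\vartheta Q'G_1\le G$. The last two inequalities in \eqref{eq:class} follow directly, using $sQ'(s)\le Q(s)$ for the composition.
\end{proof}

\begin{theorem}\label{thm:two}
The multiplicity $m$ is at most two.
\end{theorem}

\begin{proof}
Suppose $m\ge3$. We will fix a constant $K\ge1$ and then a small $\omega$. For small $\tau_0$ put
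\[
\tau_1=\tau_0^{4d+16},\qquad\sigma=\frac1{\log(1/\tau_1)},\qquad\theta=\frac\sigma K,\qquad v=\exp(-\theta\ell).
\]
We write $o(1)$ for terms that vanish as $i\to\infty$ and then $\tau_0\to0$, with $K$ and $\omega$ fixed. We work over the support of $\zeta_0$, for $-4\tau_0\le t\le-\tau_1/2$.

\emph{Step 1: Free sheets.} By Lemma~\ref{lem:approx}(ii), if $\tau_0$ is small, then $\alpha>0$ and $\beta<\omega/4$ at all points where $u_\eps\le\phi$. Near all other points $f=0$. In particular, the hypothesis on $f$ in Theorem~\ref{thm:schoen} is satisfied.

A \emph{sheet} is a local piece of the flow with $\beta<2\omega$, written as a graph $z=z_j(q,t)$. We call it upward or downward according to the sign of $\alpha$. On a downward sheet $f=0$. The same is true on any sheet above a downward sheet. Indeed, $u_\eps=\gamma+\eps y$ has the same value at both points, while $\phi$ decreases in $z$.

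On a sheet with $f=0$ the coordinates satisfy $\square q=0$ and $\square z=0$. Thus, in the coordinates $(q,t)$, we have $\square=\partial_t-\mathsf a_j:D^2$ with $\mathsf a_j=\mathrm{Id}-Dz_j\otimes Dz_j/(1+|Dz_j|^2)$. For a function $b$ on the sheet this gives
\begin{equation}\label{eq:flatten}
\mathcal Lb=\square b+\divergence\big((\mathsf a_j-\mathrm{Id})Db\big)-(\divergence\mathsf a_j)\cdot Db,\qquad
|\mathsf a_j-\mathrm{Id}|\le\omega,\quad|\divergence\mathsf a_j|\le C_d\omega|A_j| .
\end{equation}
For small $\omega$, \eqref{eq:evol} and \eqref{eq:flatten} yield
\begin{equation}\label{eq:ell}
\mathcal L\ell_j\ge\divergence\big((\mathsf a_j-\mathrm{Id})D\ell_j\big)+\tfrac12\big(|A_j|^2+|D\ell_j|^2\big).
\end{equation}
Let $k$ be a sheet above a downward sheet $j$. The difference $s=z_k-z_j>0$ solves
\[
\partial_ts=\mathsf a_k:D^2s+(\mathsf a_k-\mathsf a_j):D^2z_j,\qquad|\mathsf a_k-\mathsf a_j|\le C_d\omega|Ds| .
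\]
Hence $\lambda=\log(s+\tau_1)$ satisfies
\begin{equation}\label{eq:logs}
\mathcal L\lambda\ge\divergence\big((\mathsf a_k-\mathrm{Id})D\lambda\big)+\tfrac12|D\lambda|^2-C_d\omega^2\big(|A_j|^2+|A_k|^2\big).
\end{equation}

\emph{Step 2: A bounded approximate subsolution.} Assume $C_d\omega^2\le1/(2K)$ and let $\Xi=\theta\ell_j+\theta\ell_k+\sigma\lambda$. By \eqref{eq:ell} and \eqref{eq:logs}, there is a vector field $X_0$ such that
\[
\mathcal L\Xi\ge\divergence X_0+G_0,\qquad|D\Xi|^2\le6\sigma G_0,\qquad|X_0|^2\le6\omega^2\sigma G_0,
\]
where $2G_0=\theta|D\ell_j|^2+\theta|D\ell_k|^2+\sigma|D\lambda|^2$. For $B=\exp(-\Xi)$ we get $\mathcal LB\le\divergence(-BX_0)-(1-6\sigma)BG_0$. With $G=BG_0/2$ this shows
\[
v_jv_kP_{jk}\in\Sub(12\sigma;0),\qquad\text{where }P_{jk}:=(z_k-z_j+\tau_1)^{-\sigma}\le\exp(1).
\]
In the same way $v_j\in\Sub(12\sigma;0)$.

Let $c\in[0,1]$ be the square of a smooth function of $\alpha$, with $c=1$ for $\beta\le\omega/2$ and $c=0$ for $\beta\ge\omega$. Let $\mathbf 1_*$ be the indicator function of $\{\omega/2\le\beta\le\omega\}$. Then $|\square c|\le C_\omega|A|^2\mathbf 1_*$ and $|Dc|^2\le C_\omega c|A|^2\mathbf 1_*$. By \eqref{eq:flatten}, with $G$ a multiple of $\sigma^{-1}|A|^2\mathbf 1_*$, we get $c_j\in\Sub(12\sigma;C_\omega\sigma^{-1}|A_j|^2\mathbf 1_*)$. Now define
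\[
\mathcal B(q,t)=Q\Bigg(\sum_{j\text{ downward}}c_jv_j\bigg[1+Q\Big(\sum_{k\text{ upward, above }j}c_k\,v_jv_kP_{jk}\Big)\bigg]\Bigg)\in[0,1].
\]
Near each $(q,t)$ only finitely many sheets contribute, and by embeddedness their order does not change. Lemma~\ref{lem:calc} gives
\begin{equation}\label{eq:B}
\mathcal B\in\Sub(768\sigma;F),\qquad F=\frac{C_\omega}\sigma\sum_jv_j|A_j|^2\mathbf 1_* ,
\end{equation}
where the last sum is over all sheets. To check the error term, note that each square bracket lies in $[1,2]$ and has error at most $CF$. So the outer sum $\mathcal B_0$ has error at most $CF(1+\sum c_jv_j)\le CF(1+\mathcal B_0)$, and $Q'(\mathcal B_0)(1+\mathcal B_0)\le1$. Sheets with $\beta>\omega$ contribute nothing to the fields $X$ and $G$ constructed in Lemma~\ref{lem:calc}. Hence these fields are globally defined.

\emph{Step 3: The Gaussian mean of $\mathcal B$ cannot increase much.} Let $J(t)=\int\zeta_0\mathcal B\,dq$. We have $|D\zeta_0||X|\le\zeta_0G+C_d\omega^2\sigma|D\zeta_0|^2/\zeta_0$. Therefore \eqref{eq:zeta} and \eqref{eq:B} imply
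\[
J'(t)\le C_d|t|+\frac{C_d\omega^2\sigma}{|t|}+\frac{C_\omega}\sigma\int_{\{\beta\ge\omega/2\}}\zeta_0v|A|^2\,d\mu_t .
\]
Apply Theorem~\ref{thm:schoen} to $\zeta_0$ times the square of a cut-off in time that equals one on $[-2\tau_0,-\tau_1]$, vanishes outside $[-4\tau_0,-\tau_1/2]$, and has derivative at most $C/|t|$. Summing \eqref{eq:small} over dyadic intervals gives $\mathcal E\le C\tau_0^{1/4}$. So the integral of the last term over $[-2\tau_0,-\tau_1]$ is at most $CC_\omega K^2\sigma^{-3}\tau_0^{1/4}=o(1)$. Since $\sigma\log(2\tau_0/\tau_1)\le1$, the means $J_0$ and $J_1$ of $J$ over $[-2\tau_0,-\tau_0]$ and $[-2\tau_1,-\tau_1]$ satisfy
\begin{equation}\label{eq:Jup}
J_1-J_0\le C_d\omega^2+o(1).
\end{equation}

\emph{Step 4: The Gaussian mean of $\mathcal B$ must increase.} Let $\tau\in\{\tau_0,\tau_1\}$. We discard sets $E$ with $|E|_\tau=o(1)$, and use that the projection to $q$ does not increase area. By Proposition~\ref{prop:rate} and Chebyshev's inequality, we may assume that there are exactly $m$ points over $q$, all with $\beta\le\omega/2$. For even $j\le m$ let $n_j$ be the number of odd integers in $(j,m]$, and set
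\[
\mathcal T(v,P)=Q\Big(v\sum_{j\text{ even}}\big[1+Q(n_jv^2P)\big]\Big).
\]
Then $\mathcal T(\min v_j,\min P_{jk})\le\mathcal B\le\mathcal T(1,\max P_{jk})$. Since $m\ge3$ we have $n_2\ge1$, so $\mathcal T$ is strictly increasing in $P$.

Let $\tau=\tau_0$, and use (G3) with $s\in[\tau_0^{d+3},2\tau_0^{d+3})$. If a downward and an upward point over $q$ have distance at most $\tau_0^{d+4}$, then $|\nu-\xi|\ge1/4$ at one of them. The set $E$ of such $(q,t)$ has $|E|_{\tau_0}\le C\tau_0^{-d/2-1}s^{1/2}=o(1)$. Off this set $P_{jk}\le\exp(1/4)$.

Let $\tau=\tau_1$. By \eqref{eq:tilt}, $z_k-z_j+\tau_1\le C\tau_1^{1-2a}\le\tau_1^{3/4}$, so $P_{jk}\ge\exp(3/4)$. By (G2), the set $E$ over which some point has $\exp(\ell)>\tau_1^{-d-2}$ satisfies $|E|_{\tau_1}\le C\tau_1^{d/2+1}$. Off this set $v_j\ge\exp(-(d+2)/K)$. Altogether,
\[
J_1-J_0\ge\mathcal T\big(\exp(-\tfrac{d+2}K),\exp(\tfrac34)\big)-\mathcal T\big(1,\exp(\tfrac14)\big)-o(1).
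\]
Fix $K=K(d,m)$ so large that the difference of the two values of $\mathcal T$ is positive. For small $\omega$ this contradicts \eqref{eq:Jup}.
\end{proof}

It remains to study the cases $m=1$ and $m=2$. We first extend \eqref{eq:cusp} to positive times.

\begin{lemma}\label{lem:forward}
There are $M_1,t_1>0$ such that $|z|\le M_1(|x'|^2+2d\,t)$ on the part of $\Gamma_t$ in the box, for $0\le t\le t_1$.
\end{lemma}

\begin{proof}
The lower bound for $z$ comes from the obstacle. Let $\mathcal K=\{u\le\gamma\}$ if $m=2$ and $\mathcal K=\{u\ge\gamma\}$ if $m=1$. By \eqref{eq:parity}, $\mathcal K$ misses the top lid up to some time $t_1>0$. By \eqref{eq:cusp}, at time $0$ its part in the box lies in $\{z\le M|x'|^2\}$. For $\delta>0$ let $F=M_1(|x'|^2+2d\,t)+\delta-z$. If $M_1$ is large, then $F>0$ on the intersection of $\mathcal K$ with the parabolic boundary of the box, and $\{F\le0\}$ is disjoint from $\overline\Phi$. Moreover $\partial_tF-|DF|\divergence(DF/|DF|)\ge2M_1$. Apply Lemma~\ref{lem:barrier} and let $\delta\to0$.
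\end{proof}

The next proof is a barrier version of the expanding hole arguments of Brakke~\cite{Bra} and White~\cite{Whi}. A hole of radius $\varrho$ in a film of thickness $\varrho^2$ grows with speed $\varrho^{-2}$.

\begin{proposition}\label{prop:m2}
If $m=2$, the origin is a collision.
\end{proposition}

\begin{proof}
Both lids lie in $\{u>\gamma\}$, so property (a) follows from \eqref{eq:cusp} and Lemma~\ref{lem:forward}. In particular there is $M_2$ such that, for small $\varrho$, we have $|z|\le M_2\varrho^2$ at all points of $\{u\le\gamma\}$ in the box with $|x'|\le2\varrho$ and $0\le t\le\varrho^2$.

Let $\gamma'<\gamma$ and $\mathcal K=\{u\le\gamma'\}$. This closed set misses the origin. Hence, for small $\varrho_0$, it has no points in the box with $|x'|\le2\varrho_0$ at time $0$. Put
\[
\varrho(t)=\Big(\varrho_0^3+\frac{3t}{5M_2}\Big)^{1/3},\qquad b=M_2\varrho^2,\qquad F=|x'|-\varrho-\frac{z^2}b,
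\]
so that $\varrho'=1/(5b)$. Consider the part of the box with $|x'|\le2\varrho(t)$, for as long as $\varrho$ stays below a small constant independent of $\gamma'$. There $t\le\varrho^2$, and so $|z|\le b$ on $\mathcal K$. In particular $F\ge\varrho-b>0$ on $\mathcal K\cap\{|x'|=2\varrho\}$. On $\mathcal K\cap\{F=0\}$ we have $|x'|\ge\varrho$ and
\[
\partial_tF-|DF|\divergence\frac{DF}{|DF|}\ge-\varrho'-\frac{d-2}{|x'|}+\frac{2/b}{1+4z^2/b^2}\ge\frac1{5b}-\frac{d-2}\varrho>0 .
\]
By Lemma~\ref{lem:barrier}, $F>0$ on $\mathcal K$. Letting $\gamma'\uparrow\gamma$, we find $u\ge\gamma$ on an open set $\{|x|<ct^{1/3},\,0<t<c\}$. By (G4) the inequality is strict, which is (c). Property (b) follows from Proposition~\ref{prop:rate}, (c) and \eqref{eq:ratio}.
\end{proof}

\begin{proposition}\label{prop:m1}
If $m=1$, the origin is a regular point.
\end{proposition}

\begin{proof}
Let $r$ be small. By \eqref{eq:cusp} and Lemma~\ref{lem:forward}, $|z|\le Cr^2$ on $N_t\cap Z_{2r}$ for $|t|\le r^2$. By \eqref{eq:parity}, every vertical segment meets $N_t$. By Proposition~\ref{prop:rate} and (G1), the mass condition of Theorem~\ref{thm:ST} holds at some time $t'\in(-0.7r^2,-0.6r^2)$. We apply that theorem with $t_e=t'+0.8r^2$. It shows that for $|t|\le r^2/20$ the $N^i_t\cap Z_{r/2}$ are graphs with uniform $C^{1,1/2}$ bounds. By (G4), $\Gamma$ is near the origin the graph of a $C^{1,1/2}$ function $\bar z\ge z_\Phi$, with $u>\gamma$ below and $u<\gamma$ above. Near points with $\bar z>z_\Phi$ the force on $N^i$ vanishes for large $i$. By the Schauder estimates, $\bar z$ is a smooth solution of graphical mean curvature flow there.

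Since $\Theta_0=1$, we can fix a small $\tau_*$ such that (G1) holds at time $-2\tau_*$ and $\Theta(2\tau_*)+C\tau_*<1+\delta_*$. The integral $\int\chi\rho_Y\,d\mu^\infty_{-2\tau_*}$ is continuous in $Y$, and every contact point has density at least one. By \eqref{eq:drop}, $\mathcal D(\tau_*)\le\delta_*$ at all contact points $(x_1,t_1)$ near the origin. Lemma~\ref{lem:quad} gives, with a uniform constant,
\begin{equation}\label{eq:growth}
0\le\bar z(x',t)-z_\Phi(x')\le C\big(|x'-x_1'|^2+|t-t_1|\big)
\end{equation}
for $t\le t_1$. To extend this to $t\ge t_1$, argue as in Lemma~\ref{lem:forward}. The barrier is now the tangent plane of $z_\Phi$ at $x_1'$ plus $C'(|x'-x_1'|^2+2d(t-t_1))+\delta$, and $C'$ is uniform because $\bar z$ is bounded.

We finish as in the classical obstacle problem~\cite{Caf}. Consider a point near the origin at parabolic distance $2\varrho>0$ from $\{\bar z=z_\Phi\}$. On the cylinder of radius $\varrho$ around it, $\bar z$ differs from an affine function of $x'$ by at most $C\varrho^2$, by \eqref{eq:growth}. There it solves a linear equation $\partial_t\bar z=\mathsf a:D^2\bar z$ with uniformly H\"older coefficients. So $|D^2\bar z|+|\partial_t\bar z|\le C$ at the point. The continuous functions $\bar z-z_\Phi$ and $D(\bar z-z_\Phi)$ vanish on the contact set. Hence $\bar z$ is Lipschitz in $t$ and $D\bar z$ is Lipschitz in $x'$.

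Finally, $u<\psi$ near the origin. As in the proof of Lemma~\ref{lem:barrier}, $\bar z$ is therefore a viscosity supersolution of graphical mean curvature flow. With the regularity just obtained, this inequality holds almost everywhere, and \eqref{eq:graph} follows.
\end{proof}

We can now prove the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the regular values $\gamma$ for which Proposition~\ref{prop:good} holds. At every contact point $m\in\{1,2\}$, by Proposition~\ref{prop:rate} and Theorem~\ref{thm:two}. Apply Propositions~\ref{prop:m2} and~\ref{prop:m1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
\emph{Argument for (i).} The set of contact points is closed, and the regular points are open in it. So $\Sigma$ is closed. In the setting of Section~\ref{sec:flat}, let $\Lambda_i$ be the projection to the variables $(x,t)\in P_R$ of the measure $(1+H^2)\mathbf 1_{\{|y|<R\}}\,d\mu_t^i\,dt$. By \eqref{eq:ratio}, a subsequence converges weakly to a finite measure $\Lambda$.

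Let $(x_1,t_1)\in\Sigma\cap P_{R/4}$ and let $r$ be small. Let $b$ be the product of standard cut-off functions for $B_r(x_1)$ and for $\{|y|<R\}$. By property (b), $\int b\,d\mu^i_t\ge cr^{d-1}$ at some time in $(t_1-r^2,t_1)$, with $c$ independent of the point. By (c), this integral vanishes at time $t_1+r^2$. Its derivative is $\int(f-H)(Hb+\nu\cdot Db)\,d\mu^i_t$. For the cylinder $P=(x_1,t_1)+\overline P_r$, we obtain from \eqref{eq:ratio}
\[
cr^{d-1}\le C\Lambda_i(P)+Cr^{-1}\big(r^{d+1}\Lambda_i(P)\big)^{1/2}.
\]
Thus $\Lambda(P)\ge c'r^{d-1}$ for all small $r$, with uniform $c'>0$. The claim follows from the Vitali covering lemma in the parabolic metric.

\emph{Argument for (ii).} Let $\Sigma^k$ be the set of collisions at which (c) holds with $c=1/k$. If $(x,t),(\tilde x,\tilde t)\in\Sigma^k$ and $|t-\tilde t|<1/k$, then the later point is not in the hole opened by the earlier one. So $|t-\tilde t|\le k^3|x-\tilde x|^3$. Using charts of the boundaries of the obstacles, we can thus cover $\Sigma$ by countably many graphs $t=T(x)$ over compact sets $E\subset\R^{d-1}$, with
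\[
|T(x)-T(\tilde x)|\le C|x-\tilde x|^3 .
\]
Each $T(E)$ has dimension at most $(d-1)/3$, and is a null set if $d\le3$.

Let $d\ge4$. Suppose that $E'\subset E$ is measurable and that $|T(x)-T(\tilde x)|\le\delta|x-\tilde x|^3$ for all $x,\tilde x\in E'$ closer than some fixed distance. Covering $E'$ by small cubes and using Fatou's lemma, we get
\[
\int^*\Ha^{d-4}\big(E'\cap T^{-1}(t)\big)\,dt\le C_d\,\delta\,|E'| .
\]
So null subsets of $E$ do not contribute. At a density point $x$ of $E$ we argue as in~\cite{Bat}. Given $n$, every $\tilde x\in E$ close to $x$ can be joined to $x$ by $n$ steps in $E$ of length at most $2|x-\tilde x|/n$. Hence $|T(x)-T(\tilde x)|\le8Cn^{-2}|x-\tilde x|^3$. For every $\delta>0$, the density points therefore split into countably many disjoint sets $E'$ as above. Summing and letting $\delta\to0$, we find $\Ha^{d-4}(\Sigma_t)=0$ for almost every $t$. For $d=4$ this means $\Sigma_t=\emptyset$.

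The set of collision times is closed by (i). At any other time, the compact set of contact points is covered by regular neighborhoods, and the rest of $\Gamma_t$ has positive distance from the obstacles.

\emph{Argument for (iii).} At a collision on $\partial\Phi$ we have $x_0\notin U_{t_0}$, but $x_0\in U_t$ for $t$ slightly larger than $t_0$. This is impossible if $U_t$ shrinks.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
The free flow $O_t$ of $O$ is smooth and shrinks to a point~\cite{Hui84,GH}. So $\partial O_t$ touches $\overline\Phi$ at a first time $t_*>0$. Let $x_*$ be a point of contact. Since $\psi>\gamma$, comparison gives $\{u(\cdot,t)\le\gamma\}\subset\overline{O_t}$.

On the inner parallel hypersurfaces close to $\partial O$ we have $g<\gamma$. Their free flows avoid $\{u\ge\gamma\}$ for as long as they stay away from $\overline\Phi$. Letting them converge to $\partial O$, we find $u\le\gamma$ on $\partial O_t$ for $t\le t_*$. Hence $(x_*,t_*)$ is a contact point. The set $\{u(\cdot,t_*)\le\gamma\}\subset\overline{O_{t_*}}\setminus\Phi$ has Lebesgue density zero at $x_*$, so this point is not regular. For concentric balls, every point of $\partial\Phi$ can serve as $x_*$.
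\end{proof}

\section{Appendix}

We collect three tools used above. The first is a quantitative form of Allard's strong constancy lemma~\cite{All}.

\begin{lemma}\label{lem:const}
Let $\mathcal N\in L^1(B_4)$, $B_4\subset\R^d$, be integer-valued. Suppose that $|\int\mathcal N\divergence X|\le E\|X\|_{C^1}$ for all $X\in C^1_c(B_4;\R^d)$. Then there is an integer $m$ such that
\[
|B_1\cap\{\mathcal N\ne m\}|\le C_dE,\qquad\Big|\int b\,(\mathcal N-m)\Big|\le C_dE\|b\|_{C^2}\quad\text{for all }b\in C_c^2(B_1).
\]
\end{lemma}

\begin{proof}
Fix $b_0\in C_c^\infty(B_1)$ with integral one, and let $c=\int b_0\mathcal N$. For $b\in C^2_c(B_3)$ we can write $b-b_0\int b=\divergence X$ with $X\in C^1_c(B_4;\R^d)$ and $\|X\|_{C^1}\le C\|b\|_{C^2}$. Hence
\begin{equation}\label{eq:weakc}
\Big|\int b\,(\mathcal N-c)\Big|\le CE\|b\|_{C^2}.
\end{equation}
By the Hahn--Banach theorem, $\partial_k\mathcal N=\sum_l\partial_l\pi_{kl}+\pi_k$ in $B_4$, with measures of total variation at most $CE$. Let $\Pi=\Delta^{-1}(\sum\partial_k\partial_l\pi_{kl}+\sum\partial_k\pi_k)$, defined with the Newtonian kernel. Then $\mathcal N-c-\Pi$ is harmonic in $B_4$. Testing with radial bump functions and using \eqref{eq:weakc}, we see that it is bounded by $CE$ on $B_2$. The Calder\'on--Zygmund weak $L^1$ inequality, applied to mollifications of $\Pi$, now gives
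\[
|B_1\cap\{|\mathcal N-c|>\lambda\}|\le CE/\lambda\qquad\text{for all }\lambda>0 .
\]
Taking for $\lambda$ a large multiple $C'E$ of $E$, we find an integer $m$ with $|m-c|\le C'E$. With \eqref{eq:weakc} this proves the second claim. The first follows by taking $\lambda=1/4$ if $C'E\le1/2$, and is trivial otherwise.
\end{proof}

The second is the usual barrier principle for level set flows.

\begin{lemma}\label{lem:barrier}
Let $F$ be continuous on a compact space-time region. Let either $\mathcal K=\{u\le\gamma'\}$ with $\gamma'<\psi$ on $\{F\le0\}$, or $\mathcal K=\{u\ge\gamma'\}$ with $\gamma'>\phi$ on $\{F\le0\}$. Suppose that $F>0$ on the intersection of $\mathcal K$ with the parabolic boundary. Suppose also that near each point of $\mathcal K\cap\{F=0\}$ the function $F$ is smooth, $DF\ne0$, and $\partial_tF>|DF|\divergence(DF/|DF|)$. Then $F>0$ on $\mathcal K$ throughout the region.
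\end{lemma}

\begin{proof}
Near $\mathcal K\cap\{F\le0\}$, the function $1-\mathbf 1_{\mathcal K}$ is a lower semicontinuous supersolution of the unconstrained level set equation, by relabeling and stability. It may be tested by functions that touch it from below for earlier times only; see~\cite{Gig} for these facts. Suppose that $\mathcal K\cap\{F\le0\}$ is non-empty, and let $t_1$ be its earliest time. At a point of $\mathcal K$ with $t=t_1$ and $F<0$, the test function $t_1-t$ gives a contradiction. So $F\ge0$ on $\mathcal K\cap\{t\le t_1\}$. At a zero, the test function $-F$ gives a contradiction.
\end{proof}

The third is Brakke's regularity theorem with a forcing term, due to Kasai and Tonegawa~\cite{KT}. We quote a special case of the version of Stuvard and Tonegawa \cite[Theorem 2.2]{ST}.

\begin{theorem}\label{thm:ST}
There is a non-negative $b\in C_c^\infty(B_1)$, $B_1\subset\R^d$, with $\int b>0$, and for each $E_1$ there are $\eps_*,C>0$, such that the following holds. Let $N_t$, $t_e-r^2\le t\le t_e$, be a classical flow of properly embedded hypersurfaces of $\{|q|<2r\}$ with normal velocity $f-H$ and area ratios at most $E_1$. Suppose that $r|f|\le\eps_*$ and $|z|\le\eps_*r$ on the flow, that $N_{t_e}$ meets $\{q=0\}$, and that
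\[
\int b(q/r)\,d\mu_{t_e-4r^2/5}\le\frac32r^d\int b\,dq .
\]
Then for $t_e-r^2/4\le t<t_e$, the sets $N_t\cap\{|q|<r/2\}$ form the graph of a function of $(q,t)$ whose scale-invariant parabolic $C^{1,1/2}$ norm is at most $C$.
\end{theorem}

\end{document}
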